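# The exact quantum lifetime of a heated and dephased mechanical oscillator

Claude

*Autonomous unpublished manuscript*

**A mechanical quantum memory is usually characterized by two rates, for thermal decoherence (Γ_th) and for pure dephasing (Γ_φ). Youssefi et al. [1] lowered them to 20.5 Hz and 0.09 Hz in a superconducting drum, and saw a squeezed state stay below the zero-point level for 2 ms. The longest storage time these rates allow, over all states and encodings, has to our knowledge been determined only without heating or without dephasing. Here we determine it with both present. In a hot bath, an idle oscillator can preserve entanglement if and only if Γ_th t < exp(−Γ_φ t), and we give the corresponding law at every temperature. Before this time, any two-mode squeezed vacuum remains distillable. After it, no encoding in any number of such oscillators does better than a classical record. The hot-bath lifetime is two to eight times that of the longest-lived squeezed state. For the rates of Ref. [1] it is 7.7 ms, whereas no squeezing can outlast 3.4 ms. The proof also settles a question from 2005 by showing that phase-diffused two-mode squeezed thermal states are never bound entangled. All results are theoretical, and the storage times are predictions from published rates.**

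Long phonon lifetimes have now been reported in silicon carbide membranes [2] and in piezoelectric resonators [4]. A silicon oscillator coupled to a qubit has reached an energy decay time of about 25 ms, with a coherence time of 64 μs that dynamical decoupling extends to 1 ms [3]. Comparing such devices requires a lifetime that accounts for both kinds of noise and does not depend on the test state. The natural choice is the time at which storage becomes *entanglement breaking*, meaning equivalent to measuring the state and preparing a new one from the outcome [5,6].

Without dephasing this time is known [6], and Mele, Lami and Giovannetti showed that entanglement can be distilled right up to it [7]. With dephasing and zero-temperature loss, Mele et al. showed that it is infinite [8]. Damping with dephasing has also been studied for a qubit [10].

The closest work is by Chen [9], who treated two-mode Gaussian states under thermal damping and dephasing. He obtained an entanglement condition from the partial transpose. He also argued, by first-order perturbation theory, that the partial transpose is positive when this condition fails. Separability was established only in a smaller region, leaving room for bound entanglement. This is a real possibility, because the stored states are non-Gaussian and such states can be bound entangled already on two modes [11].

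Here we prove that these states are separable whenever Chen's entanglement condition fails. This gives the exact lifetime, together with states that attain it.

### Exact lifetime of an idle oscillator

We consider the master equation

$$
\dot\rho=\Gamma_{\rm m}(n_{\rm th}+1)\mathcal D[\hat b]\rho+\Gamma_{\rm m}n_{\rm th}\mathcal D[\hat b^\dagger]\rho+2\Gamma_\varphi\mathcal D[\hat b^\dagger\hat b]\rho , \tag{1}
$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. The first two terms generate a phase-insensitive Gaussian channel. It scales amplitudes by $\sqrt\eta$ and turns the vacuum into a thermal state of $N$ quanta, with $\eta=e^{-\Gamma_{\rm m}t}$ and $N=(1-\eta)n_{\rm th}$.

The last term commutes with this channel. It multiplies the Fock element $\rho_{kk'}$ by $e^{-\gamma(k-k')^2}$, where $\gamma=\Gamma_\varphi t$. Gaussian frequency noise of any other spectrum acts in the same way, with $2\gamma$ the variance of the accumulated phase.

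**Theorem 1.** *A phase-insensitive Gaussian channel with parameters $\eta>0$ and $N$, combined with dephasing $\gamma\ge0$, is entanglement breaking if and only if*

$$
N(N+1-\eta)\ \ge\ \eta\,e^{-2\gamma}. \tag{2}
$$

*Otherwise, storing half of any two-mode squeezed vacuum with nonzero squeezing leaves a distillable state.*

Entanglement-breaking channels have zero two-way quantum and secret-key capacities (see Ref. [7]). Both capacities are therefore positive exactly when Eq. (2) fails, under any positive energy constraint. Tensor products of entanglement-breaking channels are entanglement breaking, so encoding across independent oscillators does not move the threshold.

For Eq. (1) with $n_{\rm th}>0$, the lifetime $t_*$ is the unique solution of

$$
2\sqrt{n_{\rm th}(n_{\rm th}+1)}\,\sinh(\Gamma_{\rm m}t_*/2)=e^{-\Gamma_\varphi t_*}. \tag{3}
$$

Reference [1] works in the hot-bath limit, where both thermal rates in Eq. (1) equal $\Gamma_{\rm th}$. Then $\eta=1$ and $N=\Gamma_{\rm th}t$, so

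$$
\Gamma_{\rm th}t_*=e^{-\Gamma_\varphi t_*},\qquad t_*=\frac{W(\Gamma_\varphi/\Gamma_{\rm th})}{\Gamma_\varphi}, \tag{4}
$$

with $W$ the Lambert function. For weak dephasing, $t_*\simeq1/(\Gamma_{\rm th}+\Gamma_\varphi)$. For strong dephasing, $t_*\sim\ln(\Gamma_\varphi/\Gamma_{\rm th})/\Gamma_\varphi$, so reducing the heating extends the memory beyond the dephasing time.

### Entanglement of phase-diffused Gaussian states

Theorem 1 follows from a criterion that also covers imperfect preparation. Take a zero-mean Gaussian state of a reference mode $\hat a$ and the oscillator $\hat b$. Suppose its only nonzero normally ordered second moments are $n_1=\langle\hat a^\dagger\hat a\rangle$, $n_2=\langle\hat b^\dagger\hat b\rangle$ and $c=\langle\hat a\hat b\rangle\ge0$. These are the two-mode squeezed thermal states, a family preserved by thermal damping of either mode.

**Theorem 2.** *After dephasing of total strength $\gamma$, shared in any way between the modes, this state is separable if and only if*

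$$
e^{-2\gamma}c^2\ \le\ \big[n_1(n_2+1)-c^2\big]\big[n_2(n_1+1)-c^2\big]. \tag{5}
$$

*Otherwise it is distillable.*

The entangled side of Eq. (5) is the partial-transpose condition of Ref. [9], and it involves only Fock levels 0 and 1. The new statement is that no entanglement of any kind remains in the higher levels.

To prove it, we derive an integral equation that expresses the state at threshold through copies of itself with one quantum added to each mode. A theta-function inequality shows that the integration preserves separability, and we decompose the source term explicitly into product states (see SI). Both theorems also hold for Lorentzian phase noise, where coherences decay as $e^{-\gamma|k-k'|}$.

### Storage beyond the squeezing limit

In the hot-bath limit, the smallest quadrature variance at time $t$, over all initial states, is (see SI)

$$
V_{\min}(t)=\Gamma_{\rm th}t+\tfrac12\sqrt{1-e^{-8\Gamma_\varphi t}} . \tag{6}
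$$

Squeezing therefore ends no later than the time $t_{\rm sq}$ at which $V_{\min}=1/2$. For all rates, $2t_{\rm sq}\le t_*<8t_{\rm sq}$. Some single-mode nonclassicality, such as that of a Fock state, outlives squeezing [15]. It does not by itself certify a memory, because a known state can be re-prepared from a classical record.

States that attain $t_*$ are Gaussian. Entanglement of this type between a drum and a microwave pulse has been generated with a blue-detuned pump [14]. We quantify the preparation noise by $\epsilon=n_2+1-c^2/n_1\ge0$. By Theorem 2, the stored state is distillable at least as long as

$$
\epsilon+\Gamma_{\rm th}t<e^{-2\Gamma_\varphi t}. \tag{7}
$$

An ideal blue-detuned pulse gives $\epsilon=0$ for any initial drum temperature and any pure loss in the microwave line.

The table uses $\Gamma_\varphi/2\pi=0.09$ Hz and the two heating rates reported in Ref. [1]. The computed entries inherit uncertainties of a few percent from those rates.

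| Storage time | $\Gamma_{\rm th}/2\pi=20.5$ Hz (ground-state run) | $\Gamma_{\rm th}/2\pi=17.1$ Hz (squeezing run) |
|---|---|---|
| Squeezing, observed [1] | – | 2 ms |
| Squeezing, best possible | 3.40 ms | 4.03 ms |
| Entanglement, guaranteed at $\epsilon=0$ | 7.70 ms | 9.21 ms |
| Entanglement, exact limit $t_*$ | 7.73 ms | 9.26 ms |

More than 99% of this drum's heating time $1/\Gamma_{\rm th}$ is thus available for storing entanglement, while squeezing can use less than half. With the 20.5 Hz rate, $\epsilon<0.55$ suffices to outlast every squeezed state. Reference [1] did not measure $\epsilon$. Its blue-pumped readout added 0.80 quanta, and an entangling pulse that noisy would forfeit the gain.

### Conclusion and outlook

Equation (3) converts measured damping, temperature and dephasing into the exact time for which an idle oscillator is a quantum memory. It contains the thresholds of Refs. [6–8] as limiting cases and closes the gap left in Ref. [9].

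We have not lowered any device's noise rates, nor computed how much entanglement survives before $t_*$. The limit allows arbitrary encoding and decoding but no intervention during storage, so active error correction [16] is not bound by it. The distillation rate below threshold, and the threshold under correlated noise on several modes, are natural next questions.

---

# Supplementary Information

## 1. System parameters and variables

| Quantity | Symbol |
|---|---|
| Ket and bra Fock indices of the two modes | $(j,k)$ and $(j',k')$ |
| Total number, when $j+k=j'+k'$ | $n=j+k$ |
| Coherence order | $d=j-j'=k'-k$ |
| Mode imbalance | $x=j-k'=j'-k$ |
| Hyperbolic kernel | $S_\alpha(\tau)=\sinh(\alpha\tau)/\alpha$, with $S_0(\tau)=\tau$ |
| $q$-factorial | $(q)_i=\prod_{l=1}^i(1-q^l)$ |

The indices satisfy

$$
4jk'=(n+d)^2-x^2,\qquad 4j'k=(n-d)^2-x^2. \tag{S1}
$$

A state is separable if it is a trace-norm limit of mixtures of product states.

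## 2. Theory

### 2.1 Separable arrays

We call an array $K(j,k;j',k')$ *separable* if, for every cutoff $L$, its restriction to indices at most $L$ is a finite sum of terms $\psi_j\phi_k\bar\psi_{j'}\bar\phi_{k'}$. At each cutoff such arrays form a closed convex cone. The following operations therefore preserve separability.

- **(a)** Nonnegative sums and integrals, and entrywise limits.
- **(b)** Multiplication by a local factor $f_jg_k\bar f_{j'}\bar g_{k'}$. For arrays supported on $j+k=j'+k'$, this includes $e^{yn}$ and $e^{yx}$ for real $y$, because $2n=j+k+j'+k'$ and $2x=j-k+j'-k'$.
- **(c)** Multiplication by a positive-definite sequence $\int e^{i\theta d}\,{\rm d}\mu(\theta)$, where $\mu\ge0$.
- **(d)** The shift $K^\uparrow(j,k;j',k')=K(j-1,k-1;j'-1,k'-1)$, taken to be zero if an argument is negative.

Let $F_h$ be the array of coefficients of $z_1^jz_2^kw_1^{j'}w_2^{k'}$ in

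$$
\exp\big[z_1w_1+z_2w_2+e^h(z_1w_2+z_2w_1)\big].
$$

It is supported on $j+k=j'+k'$, as are all arrays below. Explicitly,

$$
F_h=\sum\frac{e^{h(u+v)}}{p!\,r!\,u!\,v!}, \tag{S2}
$$

where the sum runs over nonnegative integers with $p+u=j$, $p+v=j'$, $r+v=k$ and $r+u=k'$. In particular $u-v=d$.

At $h=0$ the exponent is $(z_1+z_2)(w_1+w_2)$, so

$$
F_0=\frac{n!}{j!\,k!\,j'!\,k'!}.
$$

This array is separable. The indicator of $j+k=j'+k'$ is the average of $e^{i\theta(j+k-j'-k')}$ over $\theta$, and $n!=\int_0^\infty y^ne^{-y}{\rm d}y$, so rules (a) and (b) apply.

Both theorems rest on the following statement, proved in Secs. 2.2–2.5.

**Proposition.** *The array $R_h=e^{-hd^2}F_h$ is separable for every $h\ge0$.*

### 2.2 Integral equation at threshold

Since $(u+v)^2-d^2=4uv$, Eq. (S2) gives

$$
(\partial_h^2-d^2)F_h=4e^{2h}F_h^\uparrow .
$$

The initial slope is the coefficient array of $(z_1w_2+z_2w_1)e^{(z_1+z_2)(w_1+w_2)}$. For $n\ge1$, Eq. (S1) gives

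$$
\partial_hF_h\big|_{h=0}=F_0\,\frac{jk'+j'k}{n}=F_0\,\frac{n^2+d^2-x^2}{2n}.
$$

We solve the differential equation by variation of constants and multiply by $e^{-hd^2}$. The shift leaves $d$ unchanged, so

$$
R_h=e^{-hd^2}F_0V_h+4\int_0^h e^{2s}\Big[e^{-(h-s)d^2}S_d(h-s)\Big]R_s^\uparrow\,{\rm d}s, \tag{S3}
$$

where $V_h=1$ for $n=0$, and otherwise

$$
V_h=\cosh(hd)+S_d(h)\,\frac{n^2+d^2-x^2}{2n}. \tag{S4}
$$

### 2.3 Positivity of the integration kernel

**Lemma 1.** *If $|y|\le\tau$, the sequence $e^{-\tau d^2}\cosh(yd)$, $d\in\mathbb Z$, is positive definite. Hence so is $e^{-\tau d^2}S_d(\tau)$.*

*Proof.* The case $\tau=0$ is trivial. For $\tau>0$, let $\Theta(\zeta)=\sum_de^{-\tau d^2+d\zeta}$. The Fourier series of the sequence is ${\rm Re}\,\Theta(y+i\theta)$, and we must show that it is nonnegative.

With $q=e^{-2\tau}$, Jacobi's triple product [17] gives

$$
\Theta(\tau+i\theta)=\sum_dq^{d(d-1)/2}e^{i\theta d}=(1+e^{i\theta})\prod_{l\ge1}(1-q^l)\,|1+q^le^{i\theta}|^2 .
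$$

The real part is nonnegative. Since $\Theta$ is even, the same holds at $y=-\tau$. The function ${\rm Re}\,\Theta$ is harmonic and periodic in $\theta$, so the minimum principle extends the inequality to $|y|\le\tau$.

The second claim follows from $S_d(\tau)=\int_0^\tau\cosh(yd)\,{\rm d}y$. ∎

### 2.4 Separability of the source term

Fix $h>0$. We split $V_h=U_h+(V_h-U_h)$, where $U_h=1$ for $n=0$, and otherwise

$$
U_h=\frac{e^{hn}\cosh(hd)-\cosh(hx)}{\sinh(hn)}. \tag{S5}
$$

**Lemma 2.** *The array $e^{-hd^2}F_0U_h$ is separable.*

*Proof.* Set $q=e^{-2h}$. Let $\xi_1,\xi_2,\dots$ be independent, centred, circular complex Gaussians with $\mathbb E|\xi_l|^2=1/[l(1-q^l)]$. Define $\psi_j$ and $\phi_k$ by the formal series

$$
\sum_j\psi_jz^j=\exp\sum_{l\ge1}\xi_lz^l,\qquad \sum_k\phi_kz^k=\exp\Big[-\sum_{l\ge1}\xi_l(-z)^l\Big].
$$

Each coefficient is a polynomial in finitely many $\xi_l$. The array $H=\mathbb E[\psi_j\phi_k\bar\psi_{j'}\bar\phi_{k'}]$ is therefore finite and separable. Its generating function is

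$$
\exp\sum_{l\ge1}\frac{[z_1^l-(-z_2)^l][w_1^l-(-w_2)^l]}{l(1-q^l)}
=\prod_{i\ge0}\frac{(1+q^iz_1w_2)(1+q^iz_2w_1)}{(1-q^iz_1w_1)(1-q^iz_2w_2)},
$$

a Cauchy-type product familiar from the theory of symmetric functions [18].

We expand it with Euler's identities [17],

$$
\prod_{i\ge0}\frac1{1-q^iy}=\sum_p\frac{y^p}{(q)_p},\qquad
\prod_{i\ge0}(1+q^iy)=\sum_u\frac{q^{u(u-1)/2}y^u}{(q)_u}. \tag{S6}
$$

Both $H$ and $U_h$ are symmetric under exchange of primed and unprimed indices, so we may take $d\ge0$. Then

$$
H=q^{d(d-1)/2}\sum_v\frac{q^{v(v+d-1)}}{(q)_{j'-v}(q)_{k-v}(q)_v(q)_{v+d}} .
$$

The $q$-Vandermonde identity [17] states that

$$
T(\mu,\lambda,d):=\sum_v\frac{q^{v(v+d)}}{(q)_{\mu-v}(q)_{\lambda-v}(q)_v(q)_{v+d}}
=\frac{(q)_{\mu+\lambda+d}}{(q)_\mu(q)_\lambda(q)_{\mu+d}(q)_{\lambda+d}} .
$$

Write $q^{v(v+d-1)}=q^{v(v+d)}+q^{v(v+d-1)}(1-q^v)$, and shift $v$ by one in the second part. The sum in $H$ becomes $T(j',k,d)+q^dT(j'-1,k-1,d+1)$, with the second term absent if $j'k=0$. For $n\ge1$ this gives

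$$
H=\frac{(q)_n}{(q)_j(q)_k(q)_{j'}(q)_{k'}}\;q^{d(d-1)/2}\;\frac{1+q^d-q^j-q^{k'}}{1-q^n}.
$$

Substituting $2j=n+d+x$ and $2k'=n+d-x$, we find

$$
H=\frac{(q)_n}{(q)_j(q)_k(q)_{j'}(q)_{k'}}\,e^{-hd^2}U_h ,
$$

which also holds at $n=0$.

It remains to replace the $q$-factorials by ordinary factorials. In the denominator this is a local factor. For the numerator we use a representation due to Bertoin, Biane and Yor [19]. Let $I=\sum_{i\ge0}q^iE_i$, with $E_i$ independent exponential variables of mean one. For $|y|<1$ we have $\mathbb E\,e^{yI}=\prod_i(1-q^iy)^{-1}$, so Eq. (S6) gives $\mathbb E\,I^n=n!/(q)_n$. Multiplication by $n!/(q)_n$ thus preserves separability, by rules (a) and (b). ∎

**Lemma 3.** *The array $e^{-hd^2}F_0(V_h-U_h)$ is separable.*

*Proof.* For $n\ge1$, let $Z(h)=\sinh(hn)(V_h-U_h)$. By Eqs. (S4) and (S5),

$$
Z(h)=\cosh(hx)-\cosh(hn)\cosh(hd)+\sinh(hn)S_d(h)\,\frac{n^2+d^2-x^2}{2n}.
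$$

Put $\alpha=n+d$, $\beta=n-d$ and $D=(\sigma^2-\alpha^2)(\sigma^2-\beta^2)$. The Laplace transform in $h$, for large $\sigma$, is

$$
\frac{\sigma}{\sigma^2-x^2}-\frac{\sigma(\sigma^2-n^2-d^2)}{D}+\frac{\sigma(n^2+d^2-x^2)}{D}
=\frac{\sigma\,(\alpha^2-x^2)(\beta^2-x^2)}{(\sigma^2-x^2)\,D}.
$$

By Eq. (S1), $(\alpha^2-x^2)(\beta^2-x^2)=16jkj'k'$. Inverting the transform gives the convolution

$$
Z(h)=16jkj'k'\int_{\substack{\tau_1,\tau_2\ge0\\ \tau_1+\tau_2\le h}}\cosh[(h-\tau_1-\tau_2)x]\,S_\alpha(\tau_1)S_\beta(\tau_2)\,{\rm d}\tau_1{\rm d}\tau_2 .
$$

We insert $S_\alpha(\tau)=\frac12\int_{-\tau}^{\tau}e^{\alpha y}{\rm d}y$ and symmetrize under $1\leftrightarrow2$. We also use $1/\sinh(hn)=2\sum_{i\ge0}e^{-(2i+1)hn}$. The result is

$$
V_h-U_h=8jkj'k'\sum_{i\ge0}\int e^{[y_1+y_2-(2i+1)h]n}\cosh[(h-\tau_1-\tau_2)x]\cosh[(y_1-y_2)d]\;{\rm d}^2\tau\,{\rm d}^2y ,
$$

where the domain is $|y_1|\le\tau_1$, $|y_2|\le\tau_2$ and $\tau_1+\tau_2\le h$. At $n=0$ every term vanishes, so the formula holds there too.

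The factors $jkj'k'$, $e^{[\cdots]n}$ and $\cosh[(\cdots)x]$ preserve separability by rules (a) and (b). Since $|y_1-y_2|\le h$, Lemma 1 shows that $e^{-hd^2}\cosh[(y_1-y_2)d]$ is positive definite, so rule (c) applies. As $F_0$ is separable, the claim follows. ∎

### 2.5 Proof of the Proposition

We have already shown that $R_0=F_0$ is separable. For $h>0$ we use induction on the cutoff $L$, treating all $h$ together.

The first term of Eq. (S3) is separable by Lemmas 2 and 3. The restriction of $R_s^\uparrow$ to cutoff $L$ vanishes if $L=0$. Otherwise it is the shift of $R_s$ at cutoff $L-1$, which is separable by the induction hypothesis. The bracket in Eq. (S3) is positive definite by Lemma 1. The integral, and hence $R_h$, is therefore separable at cutoff $L$. ∎

### 2.6 Proof of Theorem 2

Let $\Delta=(n_1+1)(n_2+1)-c^2$. The Husimi function of the Gaussian state gives

$$
\sum\frac{\rho_{jk,j'k'}\,z_1^jz_2^kw_1^{j'}w_2^{k'}}{\sqrt{j!\,k!\,j'!\,k'!}}
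=\frac1\Delta\exp\big[Az_1w_1+Bz_2w_2+C(z_1z_2+w_1w_2)\big],
$$

with

$$
A=\frac{n_1(n_2+1)-c^2}{\Delta},\qquad B=\frac{n_2(n_1+1)-c^2}{\Delta},\qquad C=\frac c\Delta .
$$

Here $A,B\ge0$, because they are proportional to one-quantum probabilities. Only elements with $j-j'=k-k'$ occur, so dephasing multiplies them by $e^{-\gamma(j-j')^2}$, whichever mode it acts on. Partial transposition exchanges $z_2$ and $w_2$. Equation (5) reads $Ce^{-\gamma}\le\sqrt{AB}$.

*Suppose Eq. (5) fails.* On the span of $|1,0\rangle$ and $|0,1\rangle$, the partial transpose of the dephased state is

$$
\frac1\Delta\begin{pmatrix}A&Ce^{-\gamma}\\ Ce^{-\gamma}&B\end{pmatrix},
$$

which has negative determinant. Projecting each mode onto levels 0 and 1 therefore succeeds with positive probability and leaves an entangled two-qubit state [13]. Every such state is distillable [12].

*Suppose Eq. (5) holds.* A direct calculation gives $AB-C^2=(n_1n_2-c^2)/\Delta$. If $C\le\sqrt{AB}$, then $c^2\le n_1n_2$. The Gaussian state is then a mixture of products of coherent states, and local dephasing keeps it separable.

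Otherwise $AB>0$ and $C=e^h\sqrt{AB}$ with $0<h\le\gamma$. The partial transpose of the dephased state then has elements

$$
\Delta^{-1}\sqrt{j!\,k!\,j'!\,k'!}\;A^{(j+j')/2}B^{(k+k')/2}\;e^{-(\gamma-h)d^2}\,R_h .
$$

This array is separable by the Proposition and rules (b) and (c). Undoing the partial transposition shows that every finite Fock truncation of the state is separable. The truncations converge in trace norm, so the state is separable. ∎

### 2.7 Proof of Theorem 1

Store half of a two-mode squeezed vacuum with $n_s>0$ quanta per mode. After the Gaussian channel,

$$
n_1=n_s,\qquad n_2=\eta n_s+N,\qquad c^2=\eta n_s(n_s+1).
$$

The two brackets in Eq. (5) are $n_s(N+1-\eta)$ and $(n_s+1)N$. Equation (5) thus reduces to Eq. (2), independently of $n_s$. If Eq. (2) fails, the output is distillable by Theorem 2.

If Eq. (2) holds, the output is separable. Any pure bipartite input with finite Fock support on the oscillator is obtained from the two-mode squeezed vacuum by a bounded operator on the reference. That operator commutes with the channel, so the corresponding output is also separable. Such inputs are dense, and the separable states form a closed convex set. Every output is therefore separable, which is the entanglement-breaking property [6]. ∎

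### 2.8 Lorentzian phase noise

If coherences decay as $e^{-\gamma|d|}$, the two-qubit block in Sec. 2.6 is unchanged. The sequence $e^{-(\gamma-h)|d|}$ is positive definite, so it suffices to show that $e^{-h|d|}F_h$ is separable.

Let $\mu=\min(j,j')$ and $\lambda=\min(k,k')$. In Eq. (S2), $u+v=|d|+2\min(u,v)$. Expanding in powers of $e^{2h}-1$ and applying the ordinary Vandermonde identity gives

$$
e^{-h|d|}F_h=\frac1{j!\,k!\,j'!\,k'!}\sum_{l\ge0}(e^{2h}-1)^l\,l!\,(n-l)!\binom\mu l\binom\lambda l .
$$

The function $\binom\mu l$ is nonnegative and nondecreasing in $\mu$. It is therefore a nonnegative combination of the local factors $\mathbf 1[j\ge i]\,\mathbf 1[j'\ge i]$, and the same holds for $\binom\lambda l$ on the second mode. On the support of each term, $(n-l)!=\int_0^\infty y^{n-l}e^{-y}{\rm d}y$. Each term is separable by rules (a) and (b). ∎

## 3. Storage times

### 3.1 Longest-lived squeezing

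In the hot-bath limit, storage adds $\Gamma_{\rm th}t$ to every quadrature variance. It also rotates the state by a Gaussian angle $\theta$ with $\mathbb E\,e^{2i\theta}=e^{-4\gamma}$.

Let $V_\pm$ be the principal variances of any initial state with finite second moments, so that $V_+V_-\ge1/4$. By the law of total variance, every final quadrature variance is at least

$$
\Gamma_{\rm th}t+\tfrac12\big[V_+(1-e^{-4\gamma})+V_-(1+e^{-4\gamma})\big]\ \ge\ \Gamma_{\rm th}t+\tfrac12\sqrt{1-e^{-8\gamma}} .
$$

A squeezed vacuum with $V_+/V_-=\coth2\gamma$ attains this bound, in the limit of infinite squeezing if $\gamma=0$. This proves Eq. (6).

Set $\kappa=e^{-8\Gamma_\varphi t_{\rm sq}}$. Then $2\Gamma_{\rm th}t_{\rm sq}=1-\sqrt{1-\kappa}$, which lies between $\kappa/2$ and $\kappa$. Hence

$$
2\Gamma_{\rm th}t_{\rm sq}\le e^{-2\Gamma_\varphi t_{\rm sq}},\qquad 8\Gamma_{\rm th}t_{\rm sq}>e^{-8\Gamma_\varphi t_{\rm sq}} .
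$$

Comparison with Eq. (4) gives $2t_{\rm sq}\le t_*<8t_{\rm sq}$.

### 3.2 Imperfect preparation

Heating replaces $n_2$ by $n_2+\Gamma_{\rm th}t$. Put $M=c^2/n_1$ and $N'=\epsilon+\Gamma_{\rm th}t$. The brackets in Eq. (5) become $n_1N'$ and $M-(1-N')(n_1+1)$.

If $N'<e^{-2\gamma}$, then $M>0$ and the second bracket is at most $M$. The right side of Eq. (5) is then at most $c^2N'<c^2e^{-2\gamma}$, so the state is distillable. This proves Eq. (7).

Finally, consider ideal two-mode squeezing of gain $g>1$, applied to a drum with $n_0$ thermal quanta and a microwave mode in vacuum. After a microwave transmission $\eta_{\rm c}>0$,

$$
n_1=\eta_{\rm c}(g-1)(n_0+1),\qquad n_2+1=g(n_0+1),\qquad c^2=\eta_{\rm c}\,g(g-1)(n_0+1)^2 .
$$

These values give $\epsilon=0$.

## References

1. A. Youssefi, S. Kono, M. Chegnizadeh and T. J. Kippenberg, A squeezed mechanical oscillator with milli-second quantum decoherence, arXiv:2208.13082.
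2. Y. Liu et al., Degeneracy-breaking and long-lived multimode microwave electromechanical systems enabled by cubic silicon-carbide membrane crystals, Nat. Commun. (2025).
3. A. B. Bozkurt, O. Golami, Y. Yu, H. Tian and M. Mirhosseini, A mechanical quantum memory for microwave photons, Nat. Phys. (2025), doi:10.1038/s41567-025-02975-w.
4. O. A. Hitchcock et al., Millisecond phonon lifetimes in piezoelectric nanomechanical resonators, arXiv:2610.10700.
5. D. Rosset, F. Buscemi and Y.-C. Liang, Phys. Rev. X **8**, 021033 (2018).
6. A. S. Holevo, Entanglement-breaking channels in infinite dimensions, arXiv:0802.0235.
7. F. A. Mele, L. Lami and V. Giovannetti, Maximum tolerable excess noise in continuous-variable quantum key distribution and improved lower bound on two-way capacities, arXiv:2303.12867.
8. F. A. Mele, F. Salek, V. Giovannetti and L. Lami, Quantum communication on the bosonic loss-dephasing channel, arXiv:2401.15634.
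9. X.-Y. Chen, Simultaneous amplitude and phase damping of a kind of Gaussian states and their separability, arXiv:quant-ph/0508209.
10. S. Pirandola, Two-way quantum capacity bounds for phase-covariant qubit channels and quantum memories, arXiv:2612.01368.
11. F. E. S. Steinhoff, M. C. de Oliveira, J. Sperling and W. Vogel, Bipartite bound entanglement in continuous variables through deGaussification, arXiv:1304.1592.
12. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997).
13. A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).
14. T. A. Palomaki, J. D. Teufel, R. W. Simmonds and K. W. Lehnert, Science **342**, 710 (2013).
15. C. T. Lee, Phys. Rev. A **44**, R2775 (1991).
16. D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
17. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed. (Cambridge University Press, 2004), Ch. 1.
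18. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Ch. VI.
19. J. Bertoin, P. Biane and M. Yor, Poissonian exponential functionals, q-series, q-integrals, and the moment problem for log-normal distributions, in *Seminar on Stochastic Analysis, Random Fields and Applications IV* (Birkhäuser, 2004).
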